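# Self-linked ideals of any grade, symmetric forms, symbolic powers, and the rank condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiman and Ulrich showed that a perfect ideal of grade 2 is self-linked exactly when one of its Hilbert–Burch matrices has a maximal symmetric subblock. We extend this criterion to perfect ideals of every grade, over every Noetherian local ring: the subblock becomes a symmetric form of small corank on the minimal free resolution. We also extend to every grade their characterization, by the symbolic Rees algebra, of the ideals having a self-linking element in the second symbolic power, and we remove its hypotheses on the ring. Finally, we determine which symmetric matrices can be bordered so as to present a birational Gorenstein algebra of grade 1. It follows that their bounds on the heights of Fitting ideals are sharp, and that the quadruple-point locus can have codimension 6.

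## 1. Introduction

When two surfaces in 3-space have simple contact along a curve and meet nowhere else, they cut out the curve twice. Such contact has long been tied to symmetric determinants. The underlying algebraic notion makes sense in any codimension: an ideal $I$ of grade $c$ is *self-linked* if $I=\mathfrak a:I$ for an ideal $\mathfrak a$ generated by $c$ elements. These *self-linking elements* form a regular sequence, since $I^2\subset\mathfrak a\subset I$. In Section 2, we show that symmetry governs the self-linkage of perfect ideals of every grade. In Section 3, we characterize the case where one self-linking element lies in the symbolic square $I^{(2)}$. In Section 4, we return to grade 2, where these ideals are adjoint ideals of Gorenstein projections, and solve the equations that their matrices must satisfy.

In grade 2, Valla [18] proved that a maximal symmetric subblock in a Hilbert–Burch matrix forces self-linkage. Ferrand obtained the converse, in unpublished work, when 2 is invertible. Kleiman and Ulrich [13, (2.6)] proved the equivalence over any Noetherian local ring. Casnati and Catanese [5] later treated projective subschemes of codimension 2 that need not be arithmetically Cohen–Macaulay, in characteristic other than 2. The companion theorem [13, (2.3)], on symmetric presentations of Gorenstein algebras, has analogues in higher codimension due to Grassi [10], Böhning [1], and Stenger [17]. We know of no earlier analogue for self-linked ideals of grade above 2.

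Building on work of Catanese [6], Mond and Pellikaan [16], de Jong and van Straten [7], and Herzog and Ulrich [11], Kleiman and Ulrich also related self-linkage to symbolic powers and to multiple points. They left two problems. First, their characterization by the symbolic Rees algebra [13, (3.4)] assumes that the ring is Cohen–Macaulay with infinite residue field, and they suspected that the Cohen–Macaulay hypothesis is unnecessary. Second, they bounded the height of the $i$th Fitting ideal of a Gorenstein algebra of grade 1 by $\binom{i+1}2$ for $i\ge2$ [13, (2.9)], and left open whether the quadruple-point locus, given by $i=3$, can have codimension above 4. We settle both problems.

The main result is Theorem (2.3). It says that a perfect ideal of grade $c$ is self-linked if and only if its minimal resolution carries a symmetric form satisfying two rank conditions modulo the maximal ideal. There is no hypothesis on the Noetherian local ring or on its characteristic. For $c=2$, this is the theorem of Kleiman and Ulrich. For $c=3$, it is an identity involving one alternating matrix; see Corollary (2.4). Symmetric forms are the solutions of a system of linear equations, so the criterion involves no search for a regular sequence.

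The proof combines two older ideas. One is Ferrand's use of maps from $I$ to the canonical module [9]; see also [11, §1]. The other is the symmetric square of a resolution, due to Buchsbaum and Eisenbud [3]. The new point is Lemma (2.1): every such map arises from the multiplication $I\times I\to I^2$, and so is induced by a symmetric form.

The two rank conditions can usually be replaced by one: the form has corank $2^{c-1}-1$. We prove this when $I$ is a complete intersection at some prime containing it, when $c\le4$, and over complete intersection rings in which 2 is invertible. In the remaining cases, we have only the criterion with two conditions.

Theorem (3.5) gives the characterization by the symbolic Rees algebra in every grade, over every Noetherian local ring, with any residue field. In grade 2, Proposition (3.6) shows moreover that it suffices to test a single ideal for perfection. Over a regular ring, the exponent of that ideal is linear in the order of the equations. Example (3.7) shows that linear growth is unavoidable, though we do not determine the best constant.

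Section 4 concerns Catanese's rank condition, which says that the cokernel of a symmetric matrix is a ring. Lemma (4.1) reduces its solvability to an equality of two ideals of minors, and Theorem (4.2) deduces a Hilbert–Burch criterion for the ideals of Section 3. Theorem (4.5) determines which symmetric subblocks occur. Corollary (4.6) then shows that the bounds $\binom{i+1}2$ are all attained, even by normal birational algebras.

## 2. Symmetric forms

In this section, we lift each map from a perfect ideal to its canonical module to a symmetric form on the resolution. We then read self-linkage off the ranks of the form.

In Sections 2 and 3, $(R,\mathfrak m,k)$ is a Noetherian local ring and $I$ is a perfect ideal of grade $c\ge2$. Set
$$g:=c-1,\qquad S:=R/I,\qquad \omega:=\operatorname{Ext}^c_R(S,R)=\operatorname{Ext}^g_R(I,R).$$
A star indicates a dual or a transpose, and $\nu$ is the minimal number of generators. Recall that $\operatorname{Ann}\omega=I$. Recall also that the associated primes of a perfect module of grade $c$ are the primes $p$ in its support with $\operatorname{depth}R_p=c$.

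Let $P\colon 0\to P_g\to\dots\to P_0$ be the minimal free resolution of $I$. A *symmetric form* on $P$ is a family of bilinear maps $b\colon P_i\times P_{g-i}\to R$ such that
$$b(dx,y)+(-1)^i\,b(x,dy)=0\quad\text{for }x\in P_i,\ y\in P_{g+1-i},\ 1\le i\le g,\tag{2.0.1}$$
and such that $b(y,x)=(-1)^{i(g-i)}b(x,y)$ for $x\in P_i$ and $y\in P_{g-i}$. If $g=2i$ with $i$ odd, we also require $b(x,x)=0$ on $P_i$.

Let $r_i$ be the rank modulo $\mathfrak m$ of $b$ on $P_i\times P_{g-i}$, so that $r_i=r_{g-i}$. Set
$$\rho_i:=\operatorname{rank}P_i-r_i\quad(0\le i\le g),\qquad \rho_{-1}:=1.$$
Call $\rho_0+\dots+\rho_g$ the *corank* of $b$.

Augment $P$ by $P_{-1}:=R$, and set $Q_i:=P_{g-i}^*$, with differential $(-1)^{i+1}d^*$ on $Q_i$. Then $Q$ is the minimal resolution of $\omega$. By (2.0.1), the rule $x\mapsto b(x,-)$ is a chain map $P\to Q$. It induces a map $\theta_b\colon I\to\omega$.

**Lemma (2.1)** *Every $R$-linear map $\theta\colon I\to\omega$ is equal to $\theta_b$ for some symmetric form $b$ on $P$.*

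**Proof.** For a finitely generated $S$-module $M$, consider the natural map
$$\operatorname{Ext}^c_R(M,R)\to\operatorname{Hom}_R(M,\omega),\qquad \xi\mapsto(x\mapsto x^*\xi),$$
where $x\in M$ is viewed as a map $S\to M$. Both functors are left exact, because $\operatorname{Ext}^{c-1}_R(-,R)$ vanishes on $S$-modules. The map is bijective for $M=S$, hence for every $M$.

Now $\theta$ factors through $I/I^2$, so it comes from a class in $\operatorname{Ext}^c_R(I/I^2,R)$. Since $\operatorname{Ext}^{c+1}_R(S,R)=0$, this class extends to a class
$$\xi\in\operatorname{Ext}^c_R(R/I^2,R)=\operatorname{Ext}^g_R(I^2,R).$$
For $f\in I$, multiplication by $f$ maps the sequence $0\to I\to R\to S\to0$ to the sequence $0\to I^2\to R\to R/I^2\to0$. Hence the pullback of $\xi$ along $f\colon I\to I^2$ is $\theta(f)$.

Let $L$ be a free resolution of $I^2$, and let $\tau\colon L_g\to R$ be a cocycle representing $\xi$. Let $S_2P$ be the quotient of $P\otimes P$ by the subcomplex generated by the elements $x\otimes y-(-1)^{|x||y|}y\otimes x$, and by the elements $x\otimes x$ with $|x|$ odd. Its terms are direct sums of modules $P_i\otimes P_j$, $\operatorname{Sym}^2P_i$, and $\bigwedge^2P_i$, so they are free. Also $H_0(S_2P)=\operatorname{Sym}^2I$. Therefore the multiplication $\operatorname{Sym}^2I\to I^2$ lifts to a chain map $\mu\colon S_2P\to L$.

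Set $b(x,y):=\tau\mu(xy)$. This is a symmetric form. If $x\in P_0$ maps to $f\in I$, then $y\mapsto\mu(xy)$ is a chain map $P\to L$ lifting multiplication by $f$. So $b(x,-)$ represents $\theta(f)$. Thus $\theta_b=\theta$.

**Proposition (2.2)** *Let $b$ be a symmetric form on $P$, and let $N$ be the cokernel of the map $I\to R\oplus\omega$ sending $f$ to $(f,\theta_bf)$.*

(1) *The module $N$ is perfect of grade $c$ with support $V(I)$. Its Betti numbers are $\beta_i=\rho_{i-1}+\rho_{g-i}$ for $0\le i\le c$.*

(2) *The map $\theta_b$ is surjective if and only if $\rho_g=0$. If so, then $\mathfrak a:=\operatorname{Ker}\theta_b$ satisfies $N\cong R/\mathfrak a$ and $\mathfrak a:I=I$.*

**Proof.** The first assertion follows from the exact sequence $0\to\omega\to N\to S\to0$. Since $P$ and $Q$ are minimal and $I\subset\mathfrak m$, the map
$$\operatorname{Tor}_i(I,k)\to\operatorname{Tor}_i(R\oplus\omega,k)$$
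has rank $r_i$ for $0\le i\le g$, and is zero for $i=c$. So its kernel has dimension $\rho_i$ for $0\le i\le g$. Its cokernel has dimension $\rho_{g-i}$ for $1\le i\le c$, and $\rho_g+1$ for $i=0$. The long exact sequence of Tor now yields (1).

By Nakayama's lemma, $\theta_b$ is surjective if and only if $r_0=\operatorname{rank}P_g$, that is, $\rho_g=0$. In that case $R\to N$ is surjective with kernel $\mathfrak a$, and $\mathfrak a:I=\operatorname{Ann}(I/\mathfrak a)=\operatorname{Ann}\omega=I$.

**Theorem (2.3)** *Let $R$ be a Noetherian local ring, $I$ a perfect ideal of grade $c=g+1\ge2$, and $P$ its minimal free resolution. The following three conditions are equivalent:*

(i) *The ideal $I$ is self-linked.*

(ii) *Some symmetric form on $P$ has $\rho_g=0$ and $\rho_0+\rho_{g-1}\le c$.*

(iii) *Some symmetric form on $P$ has $\rho_{i-1}+\rho_{g-i}=\binom ci$ for $0\le i\le c$.*

*They imply the following one:*

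(iv) *Some symmetric form on $P$ has corank at most $2^{c-1}-1$.*

*Conversely, (iv) implies the others in each of these cases: (a) $I_p$ is a complete intersection for some prime $p\supset I$; (b) $c\le4$; (c) $R$ is the quotient of a regular local ring by a regular sequence, and 2 is a unit.*

**Proof.** Assume (i), say $I=\mathfrak a:I$ with $\mathfrak a$ generated by a regular sequence of length $c$. Then
$$I/\mathfrak a=\operatorname{Hom}_R(S,R/\mathfrak a)\cong\omega .$$
So there is a surjection $\theta\colon I\to\omega$ with kernel $\mathfrak a$. By Lemma (2.1), $\theta=\theta_b$ for a symmetric form $b$. The Betti numbers of $R/\mathfrak a$ are $\binom ci$, so Proposition (2.2) gives (iii).

The cases $i=0,1$ of (iii) give (ii). Assume (ii), and set $\mathfrak a:=\operatorname{Ker}\theta_b$. By Proposition (2.2), $\mathfrak a:I=I$ and $\nu(\mathfrak a)=\beta_1\le c$. Thus (i) holds.

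For any symmetric form, $\sum\beta_i=2(1+\operatorname{corank}b)$. So (iii) implies (iv). Conversely, let $b$ be as in (iv), so that $\sum\beta_i\le2^c$. To obtain (iii), it suffices to find a prime $p$ such that the Betti numbers of $N_p$ are at least $\binom ci$.

In case (a), localize at $p$. Then $\omega\cong S$, and $I/I^2$ is $S$-free. If $\theta_b$ is surjective, then its kernel is $(y_1,\dots,y_g,y_c^2)$ for suitable generators $y_j$ of $I$, and the Betti numbers are $\binom ci$. If not, then $\theta_b\in p\operatorname{Hom}(I,\omega)$. So $\theta_b$ induces zero on Tor with the residue field, and the Betti numbers of $N$ are at least those of $\omega$, namely $\binom ci$.

In case (c), let $p$ be a minimal prime of $I$, so that $\dim R_p=c$. By Walker's theorem [19, Thm. 2], a nonzero $R_p$-module of finite length and finite projective dimension has total Betti number at least $2^c$, with equality only if it is the quotient of $R_p$ by a regular sequence of length $c$. Hence $N_p$ is such a quotient.

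In case (b), we have $\beta_i=\beta_{c-i}$ and $\sum(-1)^i\beta_i=0$. So $\sum\beta_i$ equals $2\beta_1$, $2(\beta_0+\beta_1)$, or $4\beta_1$ according as $c$ is 2, 3, or 4. Hence $\beta_1\le c$. The bound on the grade of an ideal of maximal minors [8] gives $c\le\beta_1-\beta_0+1$. So $\beta_0=1$, and (ii) holds.

**Corollary (2.4)** *Let $\phi$ be a minimal presentation matrix of $I$, with $n$ rows.*

(1) (Kleiman and Ulrich) *If $c=2$, then $I$ is self-linked if and only if, for some invertible $\varepsilon$, the last $n-1$ rows of $\varepsilon\phi$ form a symmetric matrix.*

(2) *If $c=3$, let $\chi\colon R^r\to R^{n+r-1}$ be the last map of $P$. Then $I$ is self-linked if and only if, for some invertible $\varepsilon$, the last $r$ rows of $\varepsilon\phi$ form a matrix $\chi^*\sigma$, where $\sigma$ is alternating and has rank $2n-4$ modulo $\mathfrak m$.*

**Proof.** Let $\pi$ be the matrix of $P_0\to P_g^*$. The condition $\rho_g=0$ says that $\pi$ consists of the last rows of an invertible matrix; assume it holds. For $c=2$, equation (2.0.1) says that $\pi\phi$ is symmetric, and $\rho_0=1$. For $c=3$, it says that $\pi\phi=\chi^*\sigma$, where $\sigma$ is the alternating matrix of $P_1\to P_1^*$. Moreover, $\rho_0+\rho_1=2n-1-r_1$. Apply Theorem (2.3).

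Part (1) passes to nonminimal presentations by adding an identity block.

**Corollary (2.5)** *Assume that $k$ is infinite. If $I$ is self-linked, then a general symmetric form on $P$ satisfies (2.3)(ii). If $R\to R'$ is a flat local map of Noetherian local rings, then $I$ is self-linked if and only if $IR'$ is.*

**Proof.** The symmetric forms constitute the kernel of a map of finite free modules, and this kernel commutes with flat base change. Their reductions modulo $\mathfrak m$ form a $k$-vector space. Condition (2.3)(ii) imposes lower bounds on $r_0$ and $r_0+r_1$, so it defines a Zariski open subset of that space. Since $k$ is infinite, this open set has a $k$-point if it has a point over an extension field.

## 3. Symbolic powers

In this section, we compute the symbolic powers of an ideal with a self-linking element in $I^{(2)}$. We then prove that the shape of the answer characterizes such ideals.

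The symbolic power $I^{(i)}$ consists of the elements lying in $I^i$ locally at every associated prime of $I$; set $I^{(i)}:=R$ for $i\le0$. The symbolic Rees algebra is $\mathcal R_s(I):=\bigoplus_{i\ge0}I^{(i)}t^i$. Say that $I$ is *generically a complete intersection* if it is one at each associated prime. Write $\ell$ for analytic spread.

Given $\Delta\in I^{(2)}$, set
$$J:=I^2+(\Delta),\qquad \Phi:=R[It,\Delta t^2]\otimes k,\qquad \Lambda:=\Phi/(\Delta t,\Delta t^2).$$
The components of $R[It,\Delta t^2]$ of degrees $2j$ and $2j+1$ are $J^j$ and $IJ^j$. Hence $\dim\Phi=\ell(J)\ge c$. The algebra $\Lambda$ is generated in degree 1, and $(\Delta t)^2=0$ in $\Phi$.

**Proposition (3.1)** *Assume that $I=\mathfrak a:I$, where $\mathfrak a=(\Delta,\alpha_1,\dots,\alpha_g)$ and $\Delta\in I^{(2)}$. Give $\Delta$ weight 2 and each $\alpha_j$ weight 1, and let $\mathfrak a_i$ be the ideal generated by the monomials of weight at least $i$.*

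(1) *The ideal $I$ is generically a complete intersection.*

(2) *For $i\ge1$, the ideal $I^{(i)}$ is perfect and equal to $\mathfrak a_i+\mathfrak a_{i-1}I$.*

(3) *We have $\mathcal R_s(I)=R[It,\Delta t^2]$ and $\ell(I^{(2)})=c$.*

(4) *If $I$ is not a complete intersection, then every $\Delta'\in I^{(2)}$ that generates $I^{(2)}/I^2$ is congruent to a unit multiple of $\Delta$ modulo $(\alpha)I$. In particular, $\mathfrak a=(\Delta',\alpha_1,\dots,\alpha_g)$.*

(5) *The algebra $\Lambda$ is Cohen–Macaulay, with Hilbert series $(1+rz)/(1-z)^g$, where $r:=\nu(I/\mathfrak a)$.*

**Proof.** Suppose first that $\Delta\in I^2$. Modulo $(\alpha)$, the ideal $I^2$ is then generated by the nonzerodivisor $\Delta$. So $I/(\alpha)$ is invertible, hence principal. Say $I=(\alpha,y)$. Then $\Delta\equiv uy^2$ modulo $(\alpha)I$, where $u$ must be a unit. Thus
$$\Delta\in I^2\ \Longrightarrow\ I\text{ is a complete intersection and }I^2=(\Delta)+(\alpha)I.\tag{3.1.1}$$
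Applying this at each associated prime gives (1).

For (2), note that $\mathfrak a_i/\mathfrak a_{i+1}$ is free over $R/\mathfrak a$ on the monomials of weight $i$. Indeed, the corresponding statement is clear in a weighted polynomial ring $Z$ over $\mathbb Z$. It survives base change to $R$, because $\operatorname{Tor}^Z_j(\mathbb Z,R)=0$ for $j>0$, our sequence being regular.

Set $L_i:=\mathfrak a_i+\mathfrak a_{i-1}I$. Then $\mathfrak a_{i-1}/L_i$ is $S$-free. So $R/L_i$ has a finite filtration with factors $R/\mathfrak a$ and $S$. Hence $L_i$ is perfect, with the same associated primes as $I$. Localize at one of them. Then $\Delta\in I^2$, so $L_i\subset I^i$. Also $L_1=I$, and (3.1.1) gives $IL_i\subset L_{i+1}$. So $L_i=I^i$ there, and (2) follows.

A monomial of weight at least $i$ is divisible by one of weight $i$, unless $i$ is odd and the monomial is a power of $\Delta$. In that case it is divisible by $\Delta^{(i+1)/2}$, which has weight $i+1$ and lies in $\Delta^{(i-1)/2}I$. So, by (2), $1$ and $It$ generate $\mathcal R_s(I)$ as a module over $R[\alpha_1t,\dots,\alpha_gt,\Delta t^2]$. This gives (3).

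Assume that $I$ is not a complete intersection. Then $\Delta\notin I^2$ by (3.1.1). Since $I^2\subset I^{(2)}=(\Delta)+(\alpha)I$, it follows that $I^2\subset\mathfrak m\Delta+(\alpha)I$. Any generator $\Delta'$ is congruent to a unit multiple of $\Delta$ modulo $I^2$, and (4) follows.

Finally, by (2), $I^{(i)}/\mathfrak a_i$ is a direct sum of copies of $I/\mathfrak a$, indexed by the monomials of weight $i-1$. The image of $\Delta I^{(i-2)}$ is the sum of the copies whose monomial involves $\Delta$. The image of $\mathfrak a_i$ in
$$\Lambda_i=I^{(i)}\big/\bigl(\mathfrak mI^{(i)}+\Delta I^{(i-2)}\bigr)$$
is spanned by the monomials of degree $i$ in the $\alpha_j$. So, with $X_j$ acting as $\alpha_jt$, there is an exact sequence of graded modules over $k[X]:=k[X_1,\dots,X_g]$,
$$k[X]\to\Lambda\to k[X](-1)^r\to0.$$
Here $r\ge1$, since $I\ne\mathfrak a$. The kernel of the first map annihilates $\Lambda$, so it is zero. Thus $\Lambda\cong k[X]\oplus k[X](-1)^r$, which proves (5).

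**Lemma (3.2)** *Assume that $I$ is generically a complete intersection. Let $\Delta\in I^{(2)}$ and $\alpha_1,\dots,\alpha_g\in I$. If the $\alpha_jt$ and $\Delta t^2$ generate an ideal of finite colength in $\Phi$, then $I=(\Delta,\alpha_1,\dots,\alpha_g):I$.*

**Proof.** By Nakayama's lemma, the ideal that these elements generate in $R[It,\Delta t^2]$ contains all components of large degree. So $\mathfrak a:=(\Delta,\alpha)$ contains a power of $I$. Hence $\mathfrak a$ is a complete intersection with the same associated primes as $I$. The associated primes of $\mathfrak a:I$ are among these, so we may localize at one of them.

Then $I$ is a complete intersection and $\Delta\in I^2$. So $\Phi$ is a polynomial ring in $c$ variables, in which our $c$ elements form a system of parameters. Therefore $I=(\alpha,y)$ for some $y$, and $\Delta\equiv uy^2$ modulo $(\alpha)I$ with $u$ a unit. Thus $\mathfrak a=(\alpha,y^2)$, and $\mathfrak a:I=I$.

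The next lemma replaces the inequality of Burch [4] and Brodmann [2], which gives the same bound when $R$ is Cohen–Macaulay. Its first step follows Kodiyalam [14].

**Lemma (3.3)** *Let $J\subset\mathfrak m$ and $L\subset R$ be any ideals containing nonzerodivisors. If $\operatorname{pd}_R(LJ^j)\le c-1$ for infinitely many $j$, then $\ell(J)\le c$.*

**Proof.** Choose generators $f_0,\dots,f_s$ of $J$ with $f_0$ a nonzerodivisor in $L\cap J$. Let $R[T]:=R[T_0,\dots,T_s]$ act on $M:=\bigoplus_jLJ^jt^j$, with $T_i$ acting as $f_it$. The graded $R[T]$-module $\operatorname{Tor}^R_c(M,k)$ is finitely generated and vanishes in infinitely many degrees. So it vanishes in all large degrees. After truncating $M$, we may assume that $\operatorname{Tor}^R_i(M,k)=0$ for all $i\ge c$.

The module $M$ is faithful over $R[Jt]$. So its support contains a prime $q\supset\mathfrak mR[T]$ with $\dim R[T]/q=\ell(J)$. Set $D:=R[T]_q$, with residue field $\kappa$. Then $D/\mathfrak mD$ is regular of dimension $s+1-\ell(J)$. The change-of-rings spectral sequence
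$$\operatorname{Tor}^{D/\mathfrak mD}_h\bigl(\operatorname{Tor}^R_i(M,k)_q,\kappa\bigr)\Longrightarrow\operatorname{Tor}^D_{h+i}(M_q,\kappa)$$
yields $\operatorname{pd}_DM_q\le s+c-\ell(J)$.

Let $q'\subset q$ be a minimal prime of the support of $M$. Since $f_0T_0$ is $M$-regular, it lies outside $q'$. After inverting $f_0T_0$, the module $M$ becomes the quotient of $R[T]_{f_0T_0}$ by the regular sequence $T_i-(f_i/f_0)T_0$, where $1\le i\le s$. So $\operatorname{pd}M_{q'}=s$. Hence $s\le s+c-\ell(J)$.

**Lemma (3.4)** *Let $\Lambda$ be a Cohen–Macaulay standard graded algebra over any field $k$, with Hilbert series $(1+rz)/(1-z)^g$. Then $\Lambda$ has a system of parameters consisting of linear forms.*

**Proof.** By induction on $g$, it suffices to find a linear nonzerodivisor when $g\ge1$. Let $q_1,\dots,q_s$ be the minimal primes, and set $V_j:=(\Lambda/q_j)_1^*\subset\Lambda_1^*$.

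Over the algebraic closure $\bar k$, cut $\operatorname{Proj}\Lambda$ by $g-1$ general linear forms. The resulting finite scheme $Z$ meets each $V(q_j)$ and misses their pairwise intersections. Its coordinate ring is Cohen–Macaulay, and has dimension $r+1=\deg Z$ in degree 1. So the points of $Z$ are linearly independent.

Hence the multilinear map $V_1\times\dots\times V_s\to\bigwedge^s\Lambda_1^*$ is nonzero over $\bar k$, and therefore over $k$. Choose independent vectors $\lambda_j\in V_j$, and then $x\in\Lambda_1$ with $\lambda_j(x)=1$ for all $j$. This $x$ lies in no $q_j$.

**Theorem (3.5)** *Let $R$ be a Noetherian local ring, and $I$ a perfect ideal of grade $c\ge2$ that is generically a complete intersection. The following conditions are equivalent:*

(i) *$I=(\Delta,\alpha_1,\dots,\alpha_{c-1}):I$ for some $\Delta\in I^{(2)}$ and some $\alpha_j\in I$.*

(ii) *$\mathcal R_s(I)=R[It,\Delta t^2]$ for some $\Delta\in I^{(2)}$, and $I^{(i)}$ is perfect for all $i\ge1$.*

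(iii) *For some $\Delta\in I^{(2)}$, infinitely many components of $R[It,\Delta t^2]$ are perfect ideals.*

(iv) *$I^{(2)}/I^2$ is cyclic and $\ell(I^{(2)})=c$.*

(v) *$\ell\bigl(I^2+(\Delta)\bigr)=c$ for some $\Delta\in I^{(2)}$.*

*If they hold and $I$ is not a complete intersection, then every generator of $I^{(2)}/I^2$ can serve as $\Delta$ in (i).*

**Proof.** By Proposition (3.1), (i) implies (ii), (iv), and the last assertion. Clearly (ii) implies (iii), and (iv) implies (v). Lemma (3.3), with $L=R$ or $L=I$, shows that (iii) implies (v). So assume (v); we prove (i).

Suppose first that $k$ is infinite. The space $\Phi_2$ lies in no minimal prime of $\Phi$. So there are a unit $u$ and an element $h\in I^2$ such that $(u\Delta+h)t^2$ avoids all these primes. Replace $\Delta$ by $u\Delta+h$; this does not change $\Phi$. Now $\Phi/(\Delta t^2)$ is generated in degree 1 and has dimension $g$. Choose $\alpha_1,\dots,\alpha_g\in I$ giving a system of parameters of it, and apply Lemma (3.2).

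Now let $k$ be arbitrary. A complete intersection $(y_1,\dots,y_c)$ is self-linked by $y_1,\dots,y_g,y_c^2$, so assume that $I$ is not one. Set $R':=R[X]_{\mathfrak mR[X]}$. Extension to $R'$ commutes with associated primes and symbolic powers, and it preserves our hypotheses. So $IR'$ satisfies (i).

By Proposition (3.1)(3) and faithful flatness, $I^{(2)}/I^2$ is cyclic. Let $\Delta\in I^{(2)}$ now denote a generator. By (3.1)(4), $\Delta$ is a self-linking element of $IR'$. So (3.1)(5) applies to $\Lambda\otimes k(X)$. Hence $\Lambda$ is Cohen–Macaulay, with the Hilbert series required in Lemma (3.4). That lemma provides $\alpha_1,\dots,\alpha_g\in I$ giving a system of parameters of $\Lambda$. Since $\Delta t$ is nilpotent in $\Phi$, Lemma (3.2) yields (i).

**Proposition (3.6)** *Assume that $c=2$ and that $I$ is generically a complete intersection. Let $\Delta\in I^{(2)}$ and $J:=I^2+(\Delta)$. Suppose that, for one $j\ge1$, the ideal $J^j$ is perfect and is not contained in $\mathfrak m^{j(j+2)}$. Then the conditions of Theorem (3.5) hold. In particular, if $R$ is regular and $J$ has order $d$, it suffices that $J^j$ be perfect for one $j\ge d-1$.*

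**Proof.** Suppose $\ell(J)\ge3$. Then three of the algebra generators of $\Phi$ are algebraically independent, and their degrees are $1,1,1$ or $1,1,2$. Counting their monomials of degree $2j$ gives $\nu(J^j)\ge(j+1)^2$. By the Hilbert–Burch theorem,
$$J^j\subset\mathfrak m^{\nu(J^j)-1}\subset\mathfrak m^{j(j+2)},$$
contrary to hypothesis. So (3.5)(v) holds. If $R$ is regular, then $J^j$ has order $jd$, which is less than $j(j+2)$ for $j\ge d-1$.

**Example (3.7)** The exponent in Proposition (3.6) must grow linearly with $d$. Let $C$ be a smooth complex plane quartic, $K$ a canonical divisor, and $H$ a divisor of degree $d\ge9$. A general net in $|H|$ maps $C$ birationally onto a nodal plane curve $\Delta=0$. Let $I\subset\mathbb C[x,y,z]$ be the ideal of the nodes. Set $W_i:=\bigoplus_nH^0(iK+nH)$ and $B:=W_0$. By adjunction, $\bar I:=I/(\Delta)$ is the conductor of $B$, and $\bar I\cong W_1(3-d)$. So $J$ has order $d$.

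Suppose $1\le i<d/4$. Then $W_i$ vanishes in negative degrees, and $W_i=H^0(K)W_{i-1}$. In degree 0, this equality holds because $C$ is projectively normal. In degree $n>0$, it follows from the base-point-free pencil trick, since $H^1((i-2)K+nH)=0$. Hence $\bar I^{\,i}$ is a shift of $W_i$, which has depth 2.

Let $J_i$ be the component of degree $i$ of $R[It,\Delta t^2]$. If $J_{i-2}=I^{(i-2)}$, then, since $\Delta$ has order exactly 2 at each node, the sequence
$$0\to J_{i-2}\xrightarrow{\ \Delta\ }J_i\to\bar I^{\,i}\to0$$
is exact. By induction, $J_i$ is perfect and equal to $I^{(i)}$ for $i<d/4$. Thus $J^j$ is perfect for $j<d/8$.

However, the canonical module $W_1$ of $B$ needs three generators. So $B$ is not Gorenstein, and $I$ is not a complete intersection. If (3.5)(i) held at the origin, then $\Delta$, which generates $I^{(2)}/I^2$, would be a self-linking element. That would make $B$ Gorenstein by [13, (3.1)(4)].

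**Example (3.8)** Theorem (3.5) has nontrivial instances in every grade. In $\mathbb C[x_j,y_j,z_j\mid1\le j\le g]$, set $\alpha_j:=x_jz_j-y_j^2$. Embed the quotient $A$ by $(\alpha)$ in $U:=\mathbb C[\xi_j,\eta_j]$ by sending $x_j,y_j,z_j$ to $\xi_j^2,\xi_j\eta_j,\eta_j^2$. Let $M\subset U$ consist of the polynomials that are odd in each pair $\xi_j,\eta_j$. It is a maximal Cohen–Macaulay $A$-module with $2^g$ generators.

Set $\xi:=\prod\xi_j$, $\eta:=\prod\eta_j$, and $v:=\xi^3-\eta^3$. The preimage $I$ of $vM=vU\cap A$ is radical, and is perfect of grade $g+1$. Moreover $(v^2):_AvM=vM$, because $v$ is prime to $\xi$.

Let $X,Y,Z$ be the products of the $x_j$, of the $y_j$, and of the $z_j$. Then $\Delta:=X^3+Y^3+Z^3-3XYZ$ maps to $v^2$. Its partial derivatives lie in $I$, because $X^2-YZ$, $Y^2-XZ$, $Z^2-XY$ map to $\xi v$, $0$, $-\eta v$. So $\Delta\in I^{(2)}$ by the Zariski–Nagata theorem. Thus (3.5)(i) holds at the origin, where $\omega\cong M/Av$ needs $2^g$ generators.

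## 4. The rank condition

In this section, we decide when a symmetric matrix can be bordered so that its cokernel becomes a ring. We then apply the answer to the heights of Fitting ideals.

Let $\psi$ be a symmetric $s$ by $s$ matrix, $v$ a column, and $a$ an element of $R$. Set
$$\phi:=\begin{pmatrix}v^*\\ \psi\end{pmatrix},\qquad\varphi:=\begin{pmatrix}a&v^*\\ v&\psi\end{pmatrix},\qquad\alpha:=\det\psi,\quad\Delta:=\det\varphi,\quad w:=\operatorname{adj}(\psi)v.$$
Write $\mathbf I_j$ for the ideal of $j$ by $j$ minors, with $\mathbf I_j:=R$ for $j\le0$; the unit ideal has infinite grade. Set $I:=\mathbf I_s(\phi)=(\alpha,w_1,\dots,w_s)$. The *rank condition* (RC) is the equation $\mathbf I_s(\varphi)=I$.

Let $B$ be an $R$-algebra that is finite and perfect of grade 1 as a module, and set $F_i:=\operatorname{Fitt}_i^R(B)$. Call $B$ *Gorenstein* if $\operatorname{Ext}^1_R(B,R)\cong B$ as $B$-modules. Call $B$ *birational* if it lies between $R/F_0$ and the total ring of quotients of $R/F_0$. For $R$ Noetherian and local, we use the following results of [13].

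(A) If $I$ has grade 2, then $I=(\Delta,\alpha):I$. If RC holds too, then $\operatorname{Cok}\varphi$ is a birational Gorenstein algebra with first generator 1, namely the reciprocal of $I/(\Delta)$. If moreover $\operatorname{grade}\mathbf I_{s-1}(\varphi)\ge3$, then $\Delta\in I^{(2)}$. See [13, (2.5), (3.1)].

(B) A birational Gorenstein algebra with $F_1\ne R$ and generators $1,u_1,\dots,u_s$ is presented by a symmetric matrix $\varphi$. For any such $\varphi$, the ideal $F_1$ is equal to $I$ and has grade 2, the element $\alpha$ is a nonzerodivisor, and
$$F_2=\mathbf I_{s-1}(\phi)=\mathbf I_{s-1}(\psi),\qquad\sqrt{F_i}=\sqrt{\mathbf I_{s+1-i}(\psi)}\quad(i\ge2).$$
Every ideal of grade 2 that satisfies the conditions of Theorem (3.5) arises as such an $F_1$. See [13, (2.3), (2.8), (3.6), (3.7)].

**Lemma (4.1)** *Let $R$ be any Noetherian ring. Assume that $\operatorname{grade}\mathbf I_{s-j}(\phi)\ge j+2$ for $j=0,1,2$, and that $\mathbf I_{s-1}(\phi)=\mathbf I_{s-1}(\psi)$. Then RC holds for some $a\in R$.*

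**Proof.** The cofactors of $\varphi$ along the first row and column generate $I$. The others form a matrix $a\operatorname{adj}(\psi)-\eta$, where $\eta$ does not depend on $a$. Set $S:=R/I$, and let $E$ be the cokernel of the map $S\to S^{s^2}$ given by $\operatorname{adj}(\psi)$. We must show that $\eta$ vanishes in $E$, and it suffices to do so at the associated primes of $E$.

For $p\supset I$, the Hilbert–Burch theorem gives $\operatorname{depth}S_p=\operatorname{depth}R_p-2$. Since $\mathbf I_{s-1}(\psi)$ has grade at least 3, the map $S\to S^{s^2}$ is injective. Hence every associated prime $p$ of $E$ has $\operatorname{depth}S_p\le1$, that is, $\operatorname{depth}R_p\le3$. So we may assume that $(R,\mathfrak m)$ is local, that $I\ne R$, and that $\mathbf I_{s-2}(\phi)=R$.

We may apply a congruence to $\psi$, transforming $v$ accordingly. We may also replace $v$ by $v+\psi u$ and $a$ by $a+2u^*v+u^*\psi u$. Neither operation changes the ideals of minors of $\psi$, $\phi$, or $\varphi$. By the first, we make $\psi$ the orthogonal sum of an invertible matrix and a matrix with entries in $\mathfrak m$. By the second, we clear the entries of $v$ belonging to the invertible block. Dropping that block, we may assume that $\psi$ has entries in $\mathfrak m$. Then $\phi$ has rank at most 1 modulo $\mathfrak m$, and so $1\le s\le3$.

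If $s=3$, then $v$ is unimodular, and we may assume $v^*=(1,0,0)$. Let $H$ be the ideal generated by the entries of the last two columns of $\psi$. Then $H\subset\mathbf I_2(\phi)=\mathbf I_2(\psi)\subset\mathfrak mH$. So $H=0$, whence $I=0$, which is absurd. If $s=1$, take $a:=0$.

Finally, let $s=2$, and write $\psi=\begin{pmatrix}x&y\\ y&z\end{pmatrix}$. The entries of $v$ lie in $(x,y,z)$. Adding multiples of the columns of $\psi$, we may assume that $v_1=u_1y+u_2z$ and $v_2=u_3x+u_4y$. Set
$$a:=u_1u_3x+(u_1u_4+u_2u_3)y+u_2u_4z.$$
Since $w_1=zv_1-yv_2$ and $w_2=xv_2-yv_1$, expansion gives
$$\begin{aligned}ax-v_1^2&=u_1w_2-u_2w_1+u_2u_4\alpha,\\ ay-v_1v_2&=-u_2u_3\alpha,\\ az-v_2^2&=u_4w_1-u_3w_2+u_1u_3\alpha.\end{aligned}$$
Thus RC holds.

**Theorem (4.2)** *Let $R$ be a Noetherian local ring, and $I$ a perfect ideal of grade 2 with $\operatorname{grade}\operatorname{Fitt}_2(I)\ge3$ and $\operatorname{grade}\operatorname{Fitt}_3(I)\ge4$. Then $I$ is self-linked with a self-linking element in $I^{(2)}$ if and only if some Hilbert–Burch matrix of $I$ has a maximal symmetric subblock whose submaximal minors generate $\operatorname{Fitt}_2(I)$.*

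**Proof.** Necessity is part of (B). For sufficiency, note that $\operatorname{Fitt}_i(I)=\mathbf I_{s+1-i}(\phi)$, and apply Lemma (4.1) and (A).

**Example (4.3)** The hypothesis on $\operatorname{Fitt}_3(I)$ cannot be dropped. Let $R$ be the local ring of $\mathbb C^3$ at the origin, let $s=3$, and let $\psi$ and $v$ have general linear entries. Then $\mathbf I_2(\psi)=\mathfrak m^2$ by [12], so $\mathbf I_2(\phi)=\mathbf I_2(\psi)$.

The cokernel of $\psi$ defines a line bundle $\mathcal L$ of degree 3 on the smooth cubic $\alpha=0$, and $I$ is the ideal of a general member of $|\mathcal L(1)|\cong\mathbb P^5$. The members containing three collinear points form a family of dimension 4, and $I$ contains no conic. So blowing up our six points gives a smooth cubic surface. A quartic singular at all six would give a nonzero effective divisor of degree 0 on it. Hence $I^{(2)}$ has order at least 5.

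If $I=(\Delta,\alpha'):I$ with $\Delta\in I^{(2)}$, then $R/(\Delta,\alpha')$ would have multiplicity at least $5\cdot3$. But its multiplicity would be twice that of $R/I$, which is 12.

**Proposition (4.4)** *Over any commutative ring, if $s\ge2$ and the entries of $v$ lie in $\mathbf I_{s-1}(\psi)$, then RC holds for some $a$.*

**Proof.** RC is preserved by specialization. So we may take $R:=\mathbb Z[X,Y]$, where $\psi:=X$ is a generic symmetric matrix and $v_i:=\sum_{j,l}Y_{ijl}\operatorname{adj}(X)_{jl}$.

The element $\alpha$ is prime. It does not divide $w_1$, as we see by taking $X=\operatorname{diag}(0,1,\dots,1)$ and $Y_{111}=1$. So $\operatorname{grade}I\ge2$. By [15], $\mathbf I_{s+1-i}(X)$ has grade $\binom{i+1}2$ for $1\le i\le s$, which gives the other two grade conditions. Every minor of $\phi$ involving the first row lies in $\mathbf I_{s-1}(X)$. Hence Lemma (4.1) applies.

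**Theorem (4.5)** *Let $(R,\mathfrak m)$ be a Noetherian local ring, and $\psi$ a symmetric $s$ by $s$ matrix with entries in $\mathfrak m$, where $s\ge2$. The following conditions are equivalent:*

(i) *The determinant of $\psi$ is a nonzerodivisor, and $\operatorname{grade}\mathbf I_{s-1}(\psi)\ge2$.*

(ii) *For some $v$ and $a$, the matrix $\varphi$ presents a birational Gorenstein $R$-algebra of grade 1, with first generator 1.*

**Proof.** Assume (ii), and call the algebra $B$. Since $1\notin\mathfrak mB$, the relations given by the last $s$ columns show that $v$ has entries in $\mathfrak m$. So $F_1\ne R$. Since $I\subset\mathbf I_{s-1}(\psi)$, assertion (B) gives (i).

Assume (i). List the associated primes $p_1,\dots,p_h$ of $(\alpha)$ so that none is contained in a later one. Each has $\operatorname{depth}R_{p_l}=1$, so some entry $\delta$ of $\operatorname{adj}(\psi)$ lies outside $p_l$. Hence $\delta$ times a suitable basis vector is a column $v_{(l)}$, with entries in $\mathbf I_{s-1}(\psi)$, such that $\operatorname{adj}(\psi)v_{(l)}\not\equiv0$ modulo $p_l$.

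Suppose a column $v$ has these properties for $p_1,\dots,p_{l-1}$, but not for $p_l$. Take $e\in p_1\cap\dots\cap p_{l-1}$ outside $p_l$. Then $v+ev_{(l)}$ has them for $p_1,\dots,p_l$. So one column $v$ serves for all the primes. For this $v$, the ideal $I=(\alpha,w)$ is proper and has grade 2. Proposition (4.4) provides $a$, and (A) gives (ii).

**Corollary (4.6)** *Let $k$ be a field, $X$ a generic symmetric $s$ by $s$ matrix with $s\ge2$, and $R:=k[X]_{(X)}$. There is a birational Gorenstein $R$-algebra $B$ of grade 1 such that*
$$\operatorname{height}F_i=\binom{i+1}2\qquad\text{for }2\le i\le s.$$
*If $k$ is infinite and perfect, then $B$ can be taken normal. In particular, for $s\ge3$, the quadruple-point locus $V(F_3)$ is nonempty of codimension 6.*

**Proof.** The first assertion follows from Theorem (4.5) with $\psi:=X$, from (B), and from [15].

For normality, take $v_1=v_2:=\operatorname{adj}(X)_{12}$, and $v_i:=0$ for $i>2$. Let $U$ be the open subset of the hypersurface $\alpha=0$ where $X$ has corank 1. The kernel of $X$ defines a smooth map $z\colon U\to\mathbb P^{s-1}$. Locally on $U$, we have $\operatorname{adj}(X)=\lambda zz^*$ with $\lambda$ a unit, and so
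$$w=\lambda^2z_1z_2(z_1+z_2)\,z.$$
Thus $I$ defines a reduced divisor on $U$. The rest of the hypersurface has codimension 3 in $\operatorname{Spec}R$. Hence $I$ has grade 2 and, being perfect, is radical. It needs $s+1$ generators, so it is not a complete intersection. Choose $a$ by Proposition (4.4). By (A), $\Delta\in I^{(2)}$ and $I=(\Delta,\alpha):I$.

Since $R$ is regular and $I$ is radical, [13, (4.4)] applies. It says that, for a general $k$-linear combination $\Delta'$ of suitable generators of $I^{(2)}$, the reciprocal of $I/(\Delta')$ is a normal ring. Such a $\Delta'$ generates the cyclic module $I^{(2)}/I^2$. By Proposition (3.1)(4), it is a unit multiple of $\Delta+\alpha f$ for some $f\in I$. Replacing $a$ by $a+f$ preserves RC and the block $X$, and changes the determinant to $\Delta+\alpha f$. The cokernel of the new matrix is the required normal algebra.
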